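\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calZ}{\mathcal{Z}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\PSL}{PSL}

\title[The multiplicity of $\lambda_1$ in genus three]{A short proof that the Klein quartic maximizes the multiplicity of $\lambda_1$ in genus three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, without computer assistance, of the theorem of Fortier Bourque and Petri that the first positive eigenvalue of the Laplacian on a closed hyperbolic surface of genus $3$ has multiplicity at most $8$, with equality for the Klein quartic. The main new step is an elementary inequality showing that a large spectral gap forces a long systole. This lets us replace numerical optimization in the Selberg trace formula by a Gaussian times a quadratic polynomial.
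\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed hyperbolic surface, always assumed connected and orientable. We write $\lambda_1(S)$ for the first positive eigenvalue of $\Delta=-\operatorname{div}\operatorname{grad}$ on $S$ and $m_1(S)$ for the dimension of its eigenspace. This paper gives a proof of the sharp bound on $m_1$ in genus $3$ that can be checked entirely by hand.

Bounds on $m_1$ in terms of the genus, valid for all Riemannian metrics, go back to Cheng \cite{Cheng} and Besson \cite{Besson}. S\'evennec \cite{Sevennec} lowered them to $2g+3$ in genus $g\geq 2$, which gives $9$ in genus $3$. The value predicted in that genus by a conjecture of Colin de Verdi\`ere \cite{CdV} is $8$, although the conjecture is now known to fail in some higher genera \cite{FBGPP}. For the Klein quartic $K$, Cook \cite{Cook} showed that $6\leq m_1(K)\leq 8$. Fortier Bourque and Petri then settled the hyperbolic case \cite[Theorem 1.2]{FBP}.

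\begin{thm}[Fortier Bourque--Petri] \label{thm:main}
Every closed hyperbolic surface $S$ of genus $3$ satisfies $m_1(S)\leq 8$, and $m_1(K)=8$.
\end{thm}

Their proof, the only one we know of, treats $\lambda_1\leq 1.04$ with the Faber--Krahn inequality and S\'evennec's vanishing results in \v{C}ech cohomology. The rest relies on five test functions for the Selberg trace formula, found by numerical optimization and certified by computer. Two of them give the upper bound. The other three are combined with the character table of the isometry group of $K$ and the lengths of its shortest geodesics to compute $m_1(K)$. Like theirs, our proof uses Ros's bound $\lambda_1\cdot\area\leq 16(4-\sqrt7)\pi$ for closed orientable Riemannian surfaces of genus $3$ \cite[Theorem 1]{Ros}. A hyperbolic surface $S$ of this genus has area $8\pi$, so that
\begin{equation} \label{eq:ros}
\lambda_1(S)\leq 8-2\sqrt7<2.71.
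\end{equation}

The test functions for the upper bound in \cite{FBP} have to allow for closed geodesics of every length. Our main observation is that short geodesics do not occur when $\lambda_1$ is large. Let $\sys(S)$ denote the length of a shortest closed geodesic in $S$.

\begin{prop} \label{prop:systole}
Every closed hyperbolic surface $S$ satisfies
\[
\lambda_1(S)\leq \frac32+60\,\frac{\sys(S)^2}{\area(S)^2}.
\]
\end{prop}

With this inequality, the function $(r^2+c)e^{-r^2}$ suffices for all surfaces of genus $3$ with $\lambda_1>2$ (Section \ref{sec:large}). The way we extract a multiplicity bound from the trace formula is that of \cite[Section 3.2]{FBP}.

The case $\lambda_1\leq 2$ is treated in Section \ref{sec:small}. The strategy there is due to others: S\'evennec \cite{Sevennec} stratified the eigenspace by the homology of the nodal domains to apply a Borsuk--Ulam argument, and Otal \cite{Otal} and Fortier Bourque and Petri \cite[Section 2]{FBP} removed strata by estimating Dirichlet eigenvalues. We observe that this strategy reaches $2$ rather than $1.04$, and we carry it out from scratch with closed $1$-forms, in place of \v{C}ech cohomology and isotopies of subsurfaces.

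Section \ref{sec:klein} proves $m_1(K)\geq 8$ by means of a subgroup of order $21$, with no trace formula, length spectrum or character table. Playing symmetries against Courant's theorem is a known technique, used in \cite{Jenni,Cook,FBP}. It also appears in recent work of Ros \cite{RosKlein}, who shows that the metric maximizing $\lambda_1\cdot\area$ in the conformal class of $K$ has $m_1=8$ as well.

Apart from \eqref{eq:ros}, we only quote classical results, each of which is stated where it is used.

\section{Upper bound for eigenvalues up to two} \label{sec:small}

In this section, we prove the following bound.

\begin{prop} \label{prop:small}
If $S$ is a closed hyperbolic surface of genus $3$ with $\lambda_1(S)\leq 2$, then $m_1(S)\leq 7$.
\end{prop}

\subsection{Nodal domains} \label{subsec:nodal}

Let $S$ be any closed hyperbolic surface of genus $3$ and let $\calE$ be the real eigenspace of $\lambda_1(S)$. For a nonzero $f\in\calE$, put
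\[
\calZ(f)=f^{-1}(0) \quad\text{and}\quad U^\pm(f)=\{x\in S:\pm f(x)>0\}.
\]
By Courant's nodal domain theorem \cite[Chapter I]{Chavel}, both sets $U^\pm(f)$ are nonempty and connected. The function $f$ takes both signs in every neighborhood of a zero, since otherwise it would vanish on an open set by the strong maximum principle, and then everywhere by analyticity. Thus $S\setminus U^\pm(f)$ is the closure of $U^\mp(f)$. In particular, \emph{the complement of each nodal domain is connected}.

Let $H^\pm(f)\subset H^1(S;\RR)\cong\RR^6$ be the space of classes of closed $1$-forms with compact support in $U^\pm(f)$. These two spaces are orthogonal for the nondegenerate pairing $\int_S\alpha\wedge\beta$, so
\[
n(f):=\dim H^+(f)+\dim H^-(f)\leq 6.
\]

\begin{lem} \label{lem:no_disk}
If $\lambda_1(S)\leq 2$, then $n(f)\geq 1$ for every nonzero $f\in\calE$.
\end{lem}

\begin{proof}
Suppose that $n(f)=0$ and let $U$ be a nodal domain of area at most $4\pi$. Every simple closed curve in $U$ separates $S$, because any neighborhood of a nonseparating curve supports a closed $1$-form that is not exact. The connected set $S\setminus U$ lies on one side of such a separating curve. The other side lies in $U$, so it contains no nonseparating curve and is therefore a disk. Hence $U$ is simply connected and lifts to the hyperbolic plane.

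The Faber--Krahn inequality \cite[p.87]{Chavel} says that round disks minimize the lowest Dirichlet eigenvalue $\lambda_0$ among domains of a given area in the hyperbolic plane. Together with domain monotonicity, it gives $\lambda_1(S)=\lambda_0(U)\geq\lambda_0(D)$, where $D$ is a disk of area $4\pi$.

In the Poincar\'e model, we can take $D=\{|z|^2<1/2\}$, and $\Delta=-\frac14(1-|z|^2)^2(\partial_x^2+\partial_y^2)$. The function $\psi=1-2|z|^2$ is positive in $D$, vanishes on $\partial D$, and satisfies
\[
\Delta\psi=2(1-|z|^2)^2=2\psi+2|z|^4.
\]
Following Barta \cite{Barta}, we integrate this against the positive Dirichlet eigenfunction $\varphi$ of $D$ and get $\lambda_0(D)\int_D\varphi\psi=\int_D\varphi\,\Delta\psi>2\int_D\varphi\psi$. Thus $\lambda_1(S)>2$.
\end{proof}

\subsection{Telling $f$ from $-f$}

Assume for the rest of this section that $\lambda_1(S)\leq2$. Fix a point $p\in S$ and let $\Sigma$ be the unit sphere of $\calE_p=\{f\in\calE:f(p)=0\}$ for the $L^2$ norm.

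Let $f\in\Sigma$ and $\xi\in H^+(f)\cap H^-(f)$. Represent $\xi$ by closed forms $\alpha^\pm$ with compact support in $U^\pm(f)$ and define $u:S\to\RR$ by
\begin{equation} \label{eq:u}
du=\alpha^+-\alpha^-,\qquad u(p)=0.
\end{equation}
The function $u$ is locally constant away from the two supports, and in particular near $\calZ(f)$. Its restriction to $\calZ(f)$ does not depend on the choice of $\alpha^\pm$. Indeed, changing $\alpha^+$ changes $u$ by a function that vanishes at $p$ and is locally constant on the connected set $S\setminus U^+(f)\supset\calZ(f)$, and similarly for $\alpha^-$. We can therefore set
\[
M_f(\xi)=\max_{\calZ(f)}u
\]
and define the \emph{type} of $f$ as the triple $\tau(f)=(H^+(f),H^-(f),M_f)$. The type of $f$ determines that of $-f$, since $H^\pm(-f)=H^\mp(f)$ and $M_{-f}(\xi)=M_f(-\xi)$.

\begin{lem} \label{lem:asymmetric}
We have $\tau(-f)\neq\tau(f)$ for every $f\in\Sigma$.
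\end{lem}

\begin{proof}
We may assume that $H^+(f)=H^-(f)$. By Lemma \ref{lem:no_disk}, this space contains some $\xi\neq0$. Let $\alpha^\pm$ and $u$ be as in \eqref{eq:u}. If $u$ vanished on all of $\calZ(f)$, then it would vanish near $\calZ(f)$, and the function equal to $u$ on $U^+(f)$ and to $0$ elsewhere would be a smooth primitive of $\alpha^+$. So $u$ is nonzero somewhere on $\calZ(f)$.

The forms $2u\alpha^\pm$ are closed because $du\wedge\alpha^\pm=0$, and their difference is $d(u^2)$. They thus represent a class $\eta\in H^+(f)\cap H^-(f)$ whose associated function is $u^2$. As $p\in\calZ(f)$, we obtain
\[
M_f(\eta)=\max_{\calZ(f)}u^2>0=\max_{\calZ(f)}(-u^2)=M_{-f}(\eta). \qedhere
\]
\end{proof}

\begin{lem} \label{lem:constant}
The type is locally constant on each of the sets $Y_k=\{f\in\Sigma:n(f)=k\}$.
\end{lem}

\begin{proof}
Let $f\in Y_k$. Since $H^\pm(f)$ is finite-dimensional, all its classes have representatives supported in a single compact set $C^\pm\subset U^\pm(f)$. By compactness, only finitely many components of $S\setminus(C^+\cup C^-)$ meet $\calZ(f)$, and $f$ takes both signs in each of them. Let $W$ be their union. If $f_1\in Y_k$ is close enough to $f$, then $C^\pm\subset U^\pm(f_1)$, and $\calZ(f_1)$ is contained in $W$ and meets every component of $W$. It follows that $H^\pm(f)\subset H^\pm(f_1)$, with equality since $n(f_1)=n(f)$. For $\xi\in H^+(f)\cap H^-(f)$, we can then compute $M_f(\xi)$ and $M_{f_1}(\xi)$ from the same forms $\alpha^\pm$ supported in $C^\pm$. The resulting function $u$ is constant on each component of $W$, so both numbers equal $\max_W u$.
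\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:small}]
By Lemma \ref{lem:no_disk}, we have $\Sigma=Y_1\cup\dots\cup Y_6$. By Lemma \ref{lem:asymmetric}, the types that occur are partitioned into pairs $\{\tau(f),\tau(-f)\}$. Select one type from each pair and let $A_k$ be the set of functions in $Y_k$ whose type was selected. Then $Y_k$ is the disjoint union of $A_k$ and $-A_k$, and both are open in $Y_k$ by Lemma \ref{lem:constant}. The function
\[
F_k(f)=\dist(f,A_k)-\dist(-f,A_k)
\]
is thus continuous and odd on $\Sigma$ and has no zero on $Y_k$ (we put $F_k=0$ if $Y_k$ is empty). Hence $(F_1,\dots,F_6):\Sigma\to\RR^6$ has no zero. By the Borsuk--Ulam theorem, every continuous odd map from a sphere of dimension at least $6$ to $\RR^6$ has a zero. Therefore $\dim\calE_p\leq6$ and $\dim\calE\leq7$.
\end{proof}

\section{Upper bound for eigenvalues above two} \label{sec:large}

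The next proposition completes the proof of the upper bound in Theorem \ref{thm:main}.

\begin{prop} \label{prop:large}
If $S$ is a closed hyperbolic surface of genus $3$ with $\lambda_1(S)>2$, then $m_1(S)\leq 8$.
\end{prop}

\subsection{The systole}

We first prove Proposition \ref{prop:systole} by testing the Rayleigh quotient on a function of the distance to a shortest geodesic. The area comparison that we use is a simple case of that of Heintze and Karcher \cite{HK}, which Buser applied to $\lambda_1$ in \cite{BuserIso}.

\begin{proof}[Proof of Proposition \ref{prop:systole}]
Let $A=\area(S)$, let $\gamma$ be a closed geodesic of length $\ell=\sys(S)$, and let $\delta:S\to\RR$ be the distance to $\gamma$. The unit normal vectors to $\gamma$ form two circles of length $\ell$. Let $w(\rho)\leq2\ell$ be the measure of the set of those whose geodesic ray realizes the distance to $\gamma$ up to time $\rho$. The function $w$ is nonincreasing. The cut locus of $\gamma$ has area zero and the area element in Fermi coordinates is $\cosh\rho\,d\rho\,dt$, so
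\[
V(\rho):=\area\{\delta\leq\rho\}=\int_0^\rho w(s)\cosh s\,ds\geq w(\rho)\sinh\rho.
\]
Outside the countably many discontinuities of $w$, we thus have
\[
V'(\rho)^2=w(\rho)^2(1+\sinh^2\rho)\leq4\ell^2+V(\rho)^2.
\]
Hence the Lipschitz function $v=(V\circ\delta)/A$ satisfies $|\nabla v|^2\leq4\ell^2/A^2+v^2$ almost everywhere. Since $V/A$ is the distribution function of $\delta$ and is continuous, $v$ is uniformly distributed in $[0,1]$. It follows that $f=(1-v)^2-\frac13$ has mean $0$ and mean square $\frac15-\frac19=\frac4{45}$, and that
\[
\lambda_1(S)\leq\frac{\int_S|\nabla f|^2}{\int_Sf^2}
\leq45\int_0^1(1-v)^2\left(\frac{4\ell^2}{A^2}+v^2\right)dv
=\frac{60\,\ell^2}{A^2}+\frac32. \qedhere
\]
\end{proof}

In genus $3$ we have $60/A^2=15/(16\pi^2)<1/10$, so that
\begin{equation} \label{eq:systole}
\sys(S)^2\geq10\lambda_1(S)-15.
\end{equation}

\subsection{The Selberg trace formula}

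Write the eigenvalues of $S$, repeated according to multiplicity, as $\lambda_j=\frac14+r_j^2$, with $r_0=i/2$. Let $h$ be an even function that is holomorphic and $O((1+|r|)^{-3})$ in the strip $|\operatorname{Im}r|<1$, and let $\phi(x)=\frac1{2\pi}\int_\RR h(r)e^{-irx}\,dr$. In genus $3$, the trace formula \cite[Section 9.5]{Buser} reads
\begin{equation} \label{eq:STF}
\sum_{j\geq0}h(r_j)=4\int_0^\infty rh(r)\tanh(\pi r)\,dr+\sum_\gamma\frac{\Lambda(\gamma)\,\phi(\ell(\gamma))}{2\sinh(\ell(\gamma)/2)},
\end{equation}
where $\gamma$ runs over the oriented closed geodesics, $\ell(\gamma)$ is the length of $\gamma$, and $\Lambda(\gamma)$ is the length of the underlying primitive geodesic.

\begin{proof}[Proof of Proposition \ref{prop:large}]
Let $\lambda=\lambda_1(S)$, so that $2<\lambda<2.71$ by \eqref{eq:ros}. We take $c=(10\lambda-17)/4>3/4$ and
\[
h(r)=(r^2+c)e^{-r^2},\qquad\text{for which}\qquad
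\phi(x)=\frac{4c+2-x^2}{8\sqrt\pi}\,e^{-x^2/4}.
\]
By \eqref{eq:systole} we have $4c+2\leq\sys(S)^2$, so the sum over geodesics in \eqref{eq:STF} is nonpositive. Moreover, $h(r_j)>0$ for every $j\geq1$ because $r_j$ is real. Writing $I$ for the integral term in \eqref{eq:STF}, we get
\begin{equation} \label{eq:basic}
m_1(S)\,h(r_1)\leq I-h(i/2).
\end{equation}

Since $\tanh(\pi r)=1-2/(e^{2\pi r}+1)$ and $h(r)\geq c(1-r^2)$, we have
\[
I\leq4\int_0^\infty rh(r)\,dr-8c\int_0^\infty\frac{r-r^3}{e^{2\pi r}+1}\,dr
=2+2c-8c\left(\frac1{48}-\frac7{1920}\right)=2+\frac{149}{80}c.
\]
Here we used the standard integrals $\int_0^\infty\frac{x\,dx}{e^x+1}=\frac{\pi^2}{12}$ and $\int_0^\infty\frac{x^3\,dx}{e^x+1}=\frac{7\pi^4}{120}$. Next, $h(i/2)=(c-\frac14)e^{1/4}$ and $e^{1/4}>1+\frac14+\frac1{32}=\frac{41}{32}$, so
\[
I-h(i/2)\leq2+\frac{149}{80}c-\frac{41}{32}\left(c-\frac14\right)=\frac{93}{64}\lambda-\frac3{20}\leq\frac75\lambda,
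\]
where the last step holds because $\lambda\leq48/17$. Finally, $h(r_1)=\frac12(7\lambda-9)e^{1/4-\lambda}$, so \eqref{eq:basic} yields
\[
m_1(S)\,(7\lambda-9)\leq2.8\,\lambda\,e^{\lambda-1/4}.
\]

It remains to see that $2.8\,\lambda\,e^{\lambda-1/4}<9(7\lambda-9)$ on $[2,2.71]$. The left side is convex and the right side is affine, so it is enough to check the endpoints. With $e^{1.75}<8$ and $e^{2.46}=e^{2.5}/e^{0.04}<12.2/1.04<11.8$, the two checks are
\[
5.6\cdot8=44.8<45=9\cdot5
\quad\text{and}\quad
7.588\cdot11.8<89.6<89.73=9\cdot9.97.
\]
We conclude that $m_1(S)<9$.
\end{proof}

\section{The Klein quartic} \label{sec:klein}

We now show that the upper bound is attained.

\begin{prop} \label{prop:klein}
The Klein quartic satisfies $m_1(K)\geq8$.
\end{prop}

We use the following classical description of $K$ (see \cite{KarcherWeber}). Its group $G$ of orientation-preserving isometries is the simple group $\PSL(2,\ZZ/7\ZZ)$. This group acts transitively on a tiling of $K$ by $24$ regular heptagons with angles $2\pi/3$, and the stabilizer of a heptagon $P$ is generated by a rotation $a$ of order $7$. The normalizer $B$ of $\langle a\rangle$ is conjugate to the upper triangular subgroup. It has order $21$ and is generated by $a$ and an element $b$ of order $3$ with $bab^{-1}=a^2$. Let $\calE$ be the real eigenspace of $\lambda_1(K)$, on which $G$ acts linearly.

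\subsection{Invariant eigenfunctions}

\begin{lem} \label{lem:B}
No nonzero function in $\calE$ is invariant under $B$.
\end{lem}

\begin{proof}
Point stabilizers in $B$ are cyclic, hence of order $1$, $3$ or $7$. If $K/B$ has genus $g_0$, with $n_3$ branch points of order $3$ and $n_7$ of order $7$, then the Riemann--Hurwitz formula gives $4=42(g_0-1)+14n_3+18n_7$. The only solution is $(g_0,n_3,n_7)=(0,2,1)$, so $K/B$ is a sphere with three branch points.

Suppose that $f\in\calE$ is nonzero and $B$-invariant. By subsection \ref{subsec:nodal}, the invariant sets $U^\pm(f)$ project to two disjoint connected open subsets of the sphere with connected complements, that is, to two disjoint open disks. One of these disks contains at most one branch point, and its preimage is a nodal domain, hence connected. After deleting the branch point and its fiber, we obtain a connected regular covering of a disk or a punctured disk with deck group $B$. This is impossible since $B$ is not cyclic.
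\end{proof}

For the next lemma we need the Payne--Weinberger inequality \cite{PW}: if $f$ has mean zero on a convex domain of diameter $d$ in the Euclidean plane, then $\int f^2\leq(d/\pi)^2\int|\nabla f|^2$ on that domain.

\begin{lem} \label{lem:a}
Some nonzero function in $\calE$ is invariant under $a$.
\end{lem}

\begin{proof}
Suppose not. Then $\sum_{k=0}^6f\circ a^k=0$, and hence $\int_Pf\,dA=0$, for every $f\in\calE$.

The circumradius $R$ of $P$ satisfies $\cosh R=\cot(\pi/3)\cot(\pi/7)$. From $\tan x>x+x^3/3$ we get $\tan(\pi/7)>0.475>\sqrt2/3$, so $\cosh^2R<3/2$. In the projective model of the hyperbolic plane with origin at the center of $P$, a point at distance $\rho$ from the origin has Euclidean norm $\tanh\rho$, and $P$ is a convex Euclidean polygon of diameter at most $2\tanh R$. Marking Euclidean quantities with a subscript $0$, we have
\[
dA=\cosh^3\!\rho\;dA_0\quad\text{and}\quad|\nabla_0f|\leq\cosh^2\!\rho\;|\nabla f|.
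\]
If $f\in\calE$ has Euclidean mean $\mu$ on $P$, then
\begin{align*}
\int_Pf^2\,dA\leq\int_P(f-\mu)^2\,dA
&\leq\cosh^3\!R\;\frac{4\tanh^2R}{\pi^2}\int_P|\nabla_0f|^2\,dA_0\\
&\leq\frac{4\sinh^2R\,\cosh^2R}{\pi^2}\int_P|\nabla f|^2\,dA
\leq\frac3{\pi^2}\int_P|\nabla f|^2\,dA.
\end{align*}
Since $G$ preserves $\calE$, the same inequality holds on all $24$ heptagons. Summing over them gives $\lambda_1(K)\geq\pi^2/3>3$, which contradicts \eqref{eq:ros}.
\end{proof}

\subsection{Counting dimensions}

\begin{proof}[Proof of Proposition \ref{prop:klein}]
The subspace of $\calE$ fixed by $a$ is nonzero by Lemma \ref{lem:a}. The element $b$ preserves this subspace and fixes no nonzero vector in it by Lemma \ref{lem:B}. As a group of order $3$ can only act trivially on a real line, this subspace has dimension at least $2$.

By Lemma \ref{lem:B} again, the simple group $G$ acts nontrivially, hence faithfully, on $\calE$. So some primitive seventh root of unity is a complex eigenvalue of $a$. The set of eigenvalues of $a$ is invariant under $\zeta\mapsto\zeta^2$ because $a$ is conjugate to $a^2$, and under $\zeta\mapsto\zeta^{-1}$ because $\calE$ is real. Since $2$ and $-1$ generate $(\ZZ/7\ZZ)^\times$, all six primitive seventh roots of unity occur. Therefore $\dim\calE\geq2+6=8$.
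\end{proof}

Propositions \ref{prop:small} and \ref{prop:large} give $m_1(S)\leq8$ for every closed hyperbolic surface $S$ of genus $3$, and Proposition \ref{prop:klein} then gives $m_1(K)=8$. This proves Theorem \ref{thm:main}.

\end{document}
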